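# A short proof of Blass's characterization of weakly Ramsey non-P-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blass proved that, for an ultrafilter that is not a P-point, the optimal weak Ramsey properties for all exponents $n\ge2$ are equivalent. He also proved that they hold exactly when the ultrafilter has the three-functions property and its projection is conservative. His proof counts amalgamations of nonstandard models of arithmetic, using two earlier model-theoretic theorems. We give a short, self-contained combinatorial proof. It passes through a new equivalent condition, analogous to "Ramsey = P-point + Q-point".

## 1. The theorem

Let $\mathcal W$ be an ultrafilter on $\omega^2$. Its members are called *large*, and "almost all" means "all in some large set". Throughout, $\mathcal W$ is a *non-P-point in standard position*: the projection $\pi(x,y)=x$ is neither constant nor finite-to-one on any large set. Put $\mathcal U=\pi(\mathcal W)$, a nonprincipal ultrafilter on $\omega$.

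A set $H\subseteq\omega^2$ has *columns* $H_x=\{y:(x,y)\in H\}$ and *base* $H_*=\pi[H]$. Its *coordinates* are the numbers that occur as first or second coordinates of its points. Call $H$ *clean* if $x<y$ for all $(x,y)\in H$, distinct points have distinct second coordinates, and no number is both a first and a second coordinate.

List a clean $n$-element set as $(x_1,y_1),\dots,(x_n,y_n)$ from lowest to highest, that is, with $y_1<\dots<y_n$. Its *type* is the pattern of relations $<$ and $=$ among $x_1,\dots,x_n,y_1,\dots,y_n$. Let $T(n)$ be the number of types. For example, $T(2)=4$.

The theorem concerns three properties.

* $\mathcal W$ is *$(n,t)$-weakly Ramsey* if, for every finite colouring of the $n$-element subsets of $\omega^2$, there is a large set inside which at most $t$ colours occur.

* $\mathcal W$ has the *three-functions property* if every $f:\omega^2\to\omega$ is, on some large set, constant, or a one-to-one function of $x$, or one-to-one.

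* Let $\mathfrak N$ be $\omega$ with all finitary relations and functions. Embed $\mathfrak N^\omega/\mathcal U$ in $\mathfrak N^{\omega^2}/\mathcal W$ by $[f]\mapsto[f\circ\pi]$. The map $\pi$ is *conservative* if every definable subset of the larger model meets the smaller model in a set definable there. Parameters are allowed in both definitions. Conservative extensions were introduced by Phillips [6].

Recall also that an ultrafilter is a *Q-point* if every finite-to-one function is one-to-one on some member of it.

**Theorem.** *For a non-P-point $\mathcal W$ in standard position, the following are equivalent.*

**(a)** *$\mathcal W$ is $(n,T(n))$-weakly Ramsey for some $n\ge2$.*

**(b)** *$\mathcal W$ has the three-functions property and $\pi$ is conservative.*

**(c)** *Both of the following hold.*

* **(P)** *For any functions $e_m:\omega\to2$ $(m\in\omega)$, there is a large set $A$ such that each $e_m$ is eventually constant on $A_*$ and on each column $A_x$.*
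* **(Q)** *$\mathcal W$ and $\mathcal U$ are Q-points.*

**(d)** *$\mathcal W$ is $(n,T(n))$-weakly Ramsey for every $n$.*

In (P), the eventual value and the threshold may depend on $m$ and on the column. The condition is vacuous on finite columns.

Standard position is no restriction. If $p$ witnesses that an ultrafilter on $\omega$ is not a P-point, then the injection $z\mapsto(p(z),z)$ carries it to an isomorphic ultrafilter in standard position, with $p$ corresponding to $\pi$. In particular, (a) and (d) are equivalent for every non-P-point.

### Previous results

Kunen proved that selective ultrafilters satisfy Ramsey's theorem for all finite exponents (see [4]). Galvin showed that no non-P-point is $(n,T(n)-1)$-weakly Ramsey (see [3, §2.2]). Blass, Dobrinen and Raghavan [3] proved (d) for ultrafilters generic for $\mathcal P(\omega^2)/(\mathrm{Fin}\otimes\mathrm{Fin})$ and for certain sums of selective ultrafilters. Dobrinen and Navarro Flores [5] computed Ramsey degrees of further generic ultrafilters.

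The equivalence of (a), (b) and (d) is the main theorem of Blass [1]. It comprises Proposition 21, Theorems 29 and 30, and Corollary 31 there. I know of no other proof. That paper also contains a CH counterexample and infinite-exponent relations for two special classes of ultrafilters. These are separate results and are not treated here.

The substantial implication is (b)⇒(d). For it, Blass imports two theorems from [2]. One characterizes weak Ramsey properties by the number of amalgamations of copies of an ultrapower. The other is a uniqueness theorem for amalgamations with a conservative extension. He then builds the amalgamations layer by layer and counts them.

### What is new

Condition (c) and the route (b)⇒(c)⇒(d) are new. Condition (P) makes a colouring eventually independent of its largest coordinate. Condition (Q) spreads the coordinates so far apart that "eventually" becomes "always". The coordinates can then be removed one at a time.

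This replaces both imported theorems and all use of amalgamations. The only model theory left is Łoś's theorem, used once to unfold the definition of conservativity.

The proof of (a)⇒(b) keeps two ideas from [1], namely counting types and comparing binary sequences lexicographically. The case analysis by which [1] obtains the three-functions property is replaced by one observation: moving the higher point of a pair up its column does not change the type. No result of [1] is assumed.

## 2. Preliminaries

**Finite columns.** By standard position, a set whose columns are all finite is not large. Hence, for every $f:\omega\to\omega$, almost all points satisfy $y>f(x)$. Also, deleting the finite columns of a large set leaves it large. Since no single column is large, every large set has infinitely many infinite columns.

**Every type occurs in every large set $H$** (Galvin). Take a set of the desired type. Replace its distinct coordinates in increasing order, each by a number above all those already chosen. For a first coordinate, choose the index of an infinite column of $H$. For a second coordinate $y_i$, choose an element of the column already chosen for $x_i$. The result is a subset of $H$ of the same type.

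**Conservativity.** Every relation belongs to the language of $\mathfrak N$. So, by Łoś's theorem, the parametrically definable subsets of the larger and smaller ultrapowers are exactly the sets
$$\{[g]:R(x,y,g(x,y))=1\text{ for almost all }(x,y)\}$$
and
$$\{[f]:S(x,f(x))=1\text{ for almost all }(x,y)\},$$
respectively, where $R:\omega^3\to2$ and $S:\omega^2\to2$. Thus, as noted in [1], conservativity says:

> **(C)** For every $R:\omega^3\to2$ there is $S:\omega^2\to2$ such that, for every $f:\omega\to\omega$,
> $$R(x,y,f(x))=S(x,f(x))\quad\text{for almost all }(x,y).$$

Since (d)⇒(a) is trivial, it remains to prove (a)⇒(b)⇒(c)⇒(d).

## 3. Proof of (a)⇒(b)

**Lemma 1.** *Assume (a). For every finite colouring $c$ of the clean pairs, there is a large clean set $H$, with all nonempty columns infinite, inside which the colour of a pair depends only on its type.*

*Proof.* Colour each clean $n$-element set by its type together with the $c$-colour of its two lowest points. Give all other $n$-element sets one extra colour. Take a large $H$ with at most $T(n)$ colours, and delete its finite columns.

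All $T(n)$ types occur in $H$. So each type occurs with just one colour, and the extra colour does not occur. As $n\ge2$, it follows that $H$ is clean.

Given two pairs of the same type in $H$, extend each by $n-2$ points of $H$ lying above its higher point and in that point's column. The resulting sets have the same type. Hence the two pairs have the same $c$-colour. ∎

**The three-functions property.** Given $f$, colour a pair $\{a,b\}$ according to whether $f(a)=f(b)$, and take $H$ from Lemma 1. Suppose $f$ is not one-to-one on $H$, say $f(a)=f(b)$ with $b$ higher than $a$.

Choose $b'\in H$ above $b$ in the same column. Then $\{a,b'\}$ has the same type as $\{a,b\}$, so $f(b')=f(a)=f(b)$. All pairs lying within a column have the same type as $\{b,b'\}$. Therefore $f(x,y)=g(x)$ on $H$ for some $g$.

Any two nonempty columns of $H$ contain a pair of type $x_1<x_2<y_1<y_2$. Hence $g$ is constant or one-to-one on $H_*$.

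**Condition (C).** Given $R$, attach to each point $(x,y)$ the binary sequence $(R(x,y,m))_{m\in\omega}$. Colour a pair according to whether the lower point's sequence is lexicographically at most the higher point's. Take $H$ from Lemma 1.

Along each column of $H$ the sequences are monotone. So each digit is eventually constant: once the digits before the $m$th have settled, the $m$th is monotone. For $x\in H_*$, let $S(x,m)$ be the eventual value of $R(x,y,m)$ for $y\in H_x$. Put $S(x,m)=0$ for other $x$.

For any $f$, the equation $R(x,y,f(x))=S(x,f(x))$ fails at only finitely many points of each column of $H$. It therefore holds almost everywhere. ∎

## 4. Proof of (b)⇒(c)

The three-functions property has two immediate consequences.

1. A function on $\omega^2$ that agrees on no large set with a function of $x$ is one-to-one on a large set.
2. A function $g$ on $\omega$ that is constant on no member of $\mathcal U$ is one-to-one on a member of $\mathcal U$. Indeed, $g\circ\pi$ cannot be one-to-one on a large set.

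Finite-to-one functions satisfy these hypotheses, because large sets have infinite columns and members of $\mathcal U$ are infinite. This proves (Q).

For (P), let the functions $e_m$ be given. Apply (C) to $R(x,y,m)=e_m(y)$ to obtain $S$, and consider the first disagreement:
$$g(x,y)=\min\bigl(\{y\}\cup\{m:e_m(y)\ne S(x,m)\}\bigr).$$
For any $f$, almost all points satisfy $y>f(x)$ and $e_{f(x)}(y)=S(x,f(x))$, and hence $g(x,y)\ne f(x)$. By (1), $g$ is one-to-one on a large set $A$.

For each $m$, all but finitely many points of $A$ now satisfy $g(x,y)>m$, and so $e_m(y)=S(x,m)$. Thus $e_m$ is eventually constant on each column of $A$.

The base is handled in the same way. Let $s_m$ be the value that $e_m$ takes on a member of $\mathcal U$. The function
$$x\longmapsto\min\bigl(\{x\}\cup\{m:e_m(x)\ne s_m\}\bigr)$$
is constant on no member of $\mathcal U$. By (2), it is one-to-one on some $X\in\mathcal U$, so each $e_m$ is eventually equal to $s_m$ on $X$. The set $A\cap\pi^{-1}[X]$ witnesses (P). ∎

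## 5. Proof of (c)⇒(d)

**Lemma 2 (spreading).** *Assume (Q). For every $h:\omega\to\omega$ there is a large clean set any two of whose coordinates $u<v$ satisfy $h(u)<v$.*

*Proof.* We first show that every finite-to-one $q:\omega\to\omega$ is one-to-one on the coordinates of some large clean set.

The inequalities $x<y$ and $q(x)<q(y)$ hold almost everywhere, since they fail only finitely often in each column. The map $(x,y)\mapsto q(y)$ is finite-to-one on the region $x<y$. By (Q), there is therefore a large $H$ on which both inequalities hold, $q(y)$ determines $(x,y)$, and $q(x)$ determines $x$.

Define $\chi:\omega\to2$ by recursion:
$$\chi(j)=\begin{cases}1-\chi(q(x))&\text{if }j=q(y)\text{ for some }(x,y)\in H,\\0&\text{otherwise.}\end{cases}$$
This is legitimate because the point $(x,y)$ is unique and $q(x)<j$. Shrink $H$ to a large set on which $\chi(q(x))$ is constant. Then $\chi(q(y))$ always has the opposite value, so $q(x)\ne q(y')$ for all $(x,y),(x',y')\in H$. Thus $H$ is clean and $q$ is one-to-one on its coordinates.

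Now let $h$ be given. Cut $\omega$ into consecutive nonempty finite intervals $I_0,I_1,\dots$ such that $h(u)\le\max I_{j+1}$ whenever $u\in I_j$. Apply the first part to the two functions whose values on $I_j$ are $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$, and intersect the resulting sets. Two coordinates $u<v$ of the intersection lie neither in the same interval nor in adjacent intervals. Hence $h(u)<v$. ∎

Assume (P) and (Q). Fix $n\ge1$, the case $n=0$ being trivial. Fix a type $\tau$ of $n$-element sets and a 2-colouring of the sets of type $\tau$. We find a large set inside which this colouring is constant.

List the distinct coordinates of a set of type $\tau$ as $z_1<\dots<z_k$. The type specifies $k$ and which pairs $(z_j,z_l)$ are the points of the set. So the list determines the set. We prove the following by downward induction on $i=k,\dots,1$.

> $(*_i)$ Inside some large set, the colour of a set of type $\tau$ depends only on $z_1,\dots,z_i$.

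Statement $(*_k)$ is trivial. Let $1\le i<k$, and suppose that inside a large set $B$ the colour is $d(z_1,\dots,z_{i+1})$, where $d:\omega^{i+1}\to2$.

Apply (P) to the countably many functions $d(s,\cdot)$, for $s\in\omega^i$, obtaining a large set $A$. For each $u$, choose $h(u)$ so that every $d(s,\cdot)$ with $s\in\{0,\dots,u\}^i$ is constant beyond $h(u)$ on each of the sets
$$A_*,\ A_0,\ \dots,\ A_u.$$
This imposes only finitely many requirements on $h(u)$. Let $H$ be given by Lemma 2 for $h$.

Consider two subsets of $A\cap B\cap H$ of type $\tau$ with the same $z_1,\dots,z_i$. Their next coordinates both exceed $h(z_i)$. Since the sets have the same type, these next coordinates either both lie in $A_*$, or both lie in the same column $A_{z_j}$ with $j\le i$. By the choice of $h$, the two sets have the same colour. This proves $(*_i)$.

By $(*_1)$, inside some large set the colour depends only on $z_1$, which is always a first coordinate. Restricting the base to a suitable member of $\mathcal U$ makes the colour constant.

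Finally, take any finite colouring of the $n$-element subsets of $\omega^2$. Apply what we have just proved to each type and to the indicator function of each colour. Intersect the finitely many resulting large sets with a large clean set, which exists by Lemma 2. In the intersection, every $n$-element set has a type, and its type determines its colour. So at most $T(n)$ colours occur. This proves (d) and completes the proof of the theorem. ∎

## 6. Remarks

**Sources of the techniques.** Combining a P-property with an interval partition is the classical approach to Kunen's theorem. The additional point in Lemma 2 is that first and second coordinates must also be separated from each other. The alternating colouring $\chi$ does this. It comes from the standard proof that a map fixing an ultrafilter is the identity almost everywhere. The first-disagreement function in §4 is akin to the usual proof that conservative extensions of models of arithmetic are end extensions.

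**An application of (c).** Let $\mathcal W$ be a sum of pairwise non-isomorphic selective ultrafilters, indexed by a selective ultrafilter. Then (P) is immediate, because the index ultrafilter and all the summands are P-points. Condition (Q) follows from the elementary observations in [3, §2.1]. Section 5 therefore also reproves (d) for these sums, without the infinite-exponent partition theorem used for that purpose in [3].
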